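\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Unconditional blow-up, steady states and periodic solutions
of excitatory-inhibitory nonlinear neuron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'aceres and Schneider proved that the excitatory-inhibitory noisy leaky
integrate and fire system can blow up in finite time. Their theorem assumes a
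bound on the unknown inhibitory firing rate, and the excitation it requires
depends on the initial datum. We remove the assumption and show that
\emph{every} solution blows up above an explicit connectivity threshold. For a
single population, for two populations with the same parameters, and for
strongly driven networks we find the exact threshold: apart from one critical
value of the connectivity, a global solution exists if and only if a steady
state exists. We also show that this equivalence fails for general networks, by
constructing one with a periodic solution and no steady state. The tools are a
pointwise estimate of the inhibitory activity, a monotone functional built from
the mean first passage time, and a bifurcation argument at a fold-Hopf point.
\end{abstract}

{\footnotesize
\noindent\emph{Mathematics Subject Classification.} 35B44, 35B10, 35K60, 35Q84, 92B20.

\noindent\emph{Key words and phrases.} Neural networks, leaky integrate and fire
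models, blow-up, steady states, periodic solutions.}

\section{Introduction}

The Network of Noisy Leaky Integrate and Fire (NNLIF) model \cite{BrHa,brunel}
is a Fokker-Planck equation for the membrane potential, whose drift depends on
the flux through the firing threshold $V_F$. Neurons that fire restart from
$V_R<V_F$. For one inhibitory population with constant diffusion, solutions are
global \cite{CGGS}, and they have recently been shown to relax to equilibrium
\cite{Bh}. For one excitatory population with connectivity $b>0$, concentrated
data blow up, and there is no steady state when $b$ is large \cite{CCP}. Roux
and Salort \cite{RS} proved that all solutions blow up if $V_F\le0$ and
$b\ge V_F-V_R$, or if $V_F>0$ and $b$ is large enough. In the second case their
result does not say whether this happens as soon as the steady states disappear.

For a coupled excitatory-inhibitory network, C\'aceres and Schneider
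\cite[Theorem 3.1]{CS} ruled out global solutions whose inhibitory firing rate
satisfies
\begin{equation}\label{NI}
\int_0^tN_I(s)\,ds\le Ct\qquad\text{for all }t\ge0,
\end{equation}
when the self-excitation $b_E^E$ is large in terms of $C$ and of the datum, or
the datum is concentrated in terms of $C$ and $b_E^E$. They remarked that
\eqref{NI} could be avoided for a fixed datum and large $b_E^E$, but that their
estimates do not seem to suffice for concentrated data. The theorem was carried
over to models with delays and refractory states in \cite{CS2}. The survey
\cite[Section 1.11.3]{CR} points out that the known conditions for the coupled
system are not sharp.

In the present work we prove both kinds of blow-up without \eqref{NI}, and make
the first one independent of the data (Theorems \ref{th:all} and
\ref{th:conc}). We then compare blow-up with the absence of steady states
(Theorem \ref{th:sharp}). For one population with diffusion $a$ the outcome is
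that all solutions blow up if
\[
b>\sup_{m>0}\ m\int_0^\infty e^{-as^2/2-sm}\,\frac{e^{sV_F}-e^{sV_R}}{s}\,ds,
\]
whereas a steady state exists under the opposite strict inequality. This gives
the optimal constant in the theorem of \cite{RS}. We obtain the exact threshold
for two classes of fully coupled networks as well. Finally, we show that a
coupled network without steady states may have a periodic solution (Theorem
\ref{th:per}), so that some restriction on the network is needed. The existence
of periodic solutions was left open in \cite{CS}, and we know of no earlier
proof for this system, which has no delay. For oscillations caused by delays
see \cite{BrHa,brunel,RiS}.

Several ingredients come from earlier work. Translating the voltage by the
filtered input is part of the Stefan formulation of \cite{CGGS}. The function
$\Phi$ below gives Siegert's mean first passage time \cite{Si}. For one
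inhibitory population, Bhattacharya \cite{Bh} cancels the firing rate by adding
a uniform measure on $(V_R,V_F)$ to the density. We borrow this cancellation:
for one population, our functional is, up to a constant, the integral of the
translated $\Phi$ against that measure, which becomes signed in the excitatory
case. The exponential moments in Theorem \ref{th:conc} are those of
\cite{CCP,CS}.

Section \ref{sec:model} presents the model and two identities used throughout.
Blow-up is treated in Section \ref{sec:bu}. Section \ref{sec:ss} relates it to
the steady states and constructs the periodic solution.

\section{The model and the definition of solution}\label{sec:model}

For $\alpha=E,I$, the probability density $\rho_\alpha(v,t)$ on $(-\infty,V_F]$
and the firing rate $N_\alpha(t)$ solve
\begin{equation}\label{model}
\begin{gathered}
\partial_t\rho_\alpha+\partial_v\big[(V_0^\alpha-v)\rho_\alpha\big]
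-a_\alpha\partial_v^2\rho_\alpha=N_\alpha\,\delta(v-V_R),
\qquad V_0^\alpha=c_\alpha+b_E^\alpha N_E-b_I^\alpha N_I,\\
\rho_\alpha(V_F,t)=\rho_\alpha(-\infty,t)=0,\qquad
N_\alpha=-a_\alpha\partial_v\rho_\alpha(V_F,t),\qquad
\rho_\alpha(\cdot,0)=\rho_\alpha^0 .
\end{gathered}
\end{equation}
As in \cite{CS}, $b_k^\alpha\ge0$, $c_E=0$ and $c_I=(b_E^I-b_E^E)\nu_{E,ext}$
with $\nu_{E,ext}\ge0$. The diffusion coefficients are affine functions of
$(N_E,N_I)$, and we fix $a_m,a_M>0$ and $d\ge0$ with
\[
a_E\ge a_m,\qquad 0<a_I\le a_M+d\,(N_E+N_I).
\]
If they are constant we take $a_m=a_E$, $a_M=a_I$ and $d=0$. We write
$L=V_F-V_R$ and $\bar V=(V_F+V_R)/2$. Integrals without limits are taken in $v$
over $(-\infty,V_F)$.

\begin{definition}\label{def}
A weak solution on $[0,T^*)$ consists of probability densities
$\rho_\alpha(\cdot,t)$, equal to $\rho^0_\alpha$ at $t=0$, and nonnegative rates
$N_\alpha\in L^1_{loc}([0,T^*))$ with the following property. For each smooth
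$\phi$ that is constant near $-\infty$, the function $\int\phi\rho_\alpha$ is
locally absolutely continuous on $[0,T^*)$ and
\begin{equation}\label{weak}
\frac{d}{dt}\int\phi\rho_\alpha=\int\big[(V_0^\alpha-v)\phi'+a_\alpha\phi''\big]\rho_\alpha
-N_\alpha\big[\phi(V_F)-\phi(V_R)\big].
\end{equation}
The solution is global if $T^*=\infty$.
\end{definition}

This class contains the weak solutions of \cite{CS} and, as there, blow-up means
that a solution cannot be global. Unless stated otherwise we assume
\[
M:=\int|v|\rho_E^0+\int|v-c_I|\rho_I^0<\infty .
\]
Testing with concave truncations of $V_F-v$ shows that the first moments stay
locally bounded. By cut-off and mollification, \eqref{weak} then holds, with the
extra term $\int\partial_t\phi\,\rho_\alpha$, for $\phi=\psi(l_1(t)v+l_2(t))$.
Here $l_1>0$ and $l_2$ are absolutely continuous, and $\psi',\psi''$ are bounded
on left half-lines.

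We shall work with the filtered rates and inputs
\[
x(t)=\int_0^te^{s-t}N_E(s)\,ds,\qquad y(t)=\int_0^te^{s-t}N_I(s)\,ds,\qquad
m_\alpha=c_\alpha+b_E^\alpha x-b_I^\alpha y .
\]
They satisfy $x'+x=N_E$, $y'+y=N_I$ and $m_\alpha'+m_\alpha=V_0^\alpha$. The
choice $\phi=v$ gives the first identity, for the mean voltages
$w_\alpha=\int v\rho_\alpha$:
\begin{equation}\label{mean}
w_E=m_E-Lx+e^{-t}w_E(0),\qquad w_I=m_I-Ly+e^{-t}(w_I(0)-c_I).
\end{equation}
For the second one, given $a>0$, let
\begin{gather}
\Phi(z;a)=\int_0^\infty e^{-as^2/2}\,\frac{e^{sz}-1}{s}\,ds,\nonumber\\
I(m;a)=\Phi(V_F-m;a)-\Phi(V_R-m;a)
=\int_0^\infty e^{-as^2/2-sm}\int_{V_R}^{V_F}e^{sv}\,dv\,ds.\label{I}
\end{gather}
The function $\Phi$ is increasing and convex, and $a\Phi''-z\Phi'=1$. Hence, if
$m(t)$ is \emph{any} solution of $m'+m=V_0^\alpha$ and $a_\alpha\ge a$, then
\begin{equation}\label{key}
\frac{d}{dt}\int\Phi(v-m(t);a)\,\rho_\alpha\ \ge\ 1-N_\alpha(t)\,I(m(t);a),
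\qquad\text{with equality if }a_\alpha\equiv a .
\end{equation}
The function $I$ is positive, with $I'<0<I''$, and $I(m;a)<L/(m-V_F)$ for
$m>V_F$. Expanding the integrands at $s=0$ gives, as $m\to+\infty$,
$\Phi'(-m;a)=1/m+O(m^{-3})$ and
\begin{equation}\label{asym}
\Phi(-m;a)=-\log m+O(1),\qquad I(m;a)=\frac Lm+\frac{L\bar V}{m^2}+O(m^{-3}).
\end{equation}
We abbreviate $\Phi=\Phi(\cdot\,;a_m)$, $I_1=I(\cdot\,;a_m)$,
$I_2=I(\cdot\,;a_M)$ and $f_j=1/I_j$. The thresholds will be expressed through
\[
B(c)=\sup_{m>0}\,m\,I_1(m-c),\qquad c\in\R .
\]
This function is nondecreasing and convex, and $L\le B<\infty$ by \eqref{asym}.
The inner integral in \eqref{I} is at most $Le^{sV_F}$, and also at most
$Le^{s\bar V+s^2L^2/24}$. Therefore
\begin{equation}\label{BL}
B(c)=L\quad\text{if }V_F+c\le0,\quad\text{or if }\bar V+c\le0\text{ and }a_m\ge L^2/12 .
\end{equation}

\section{Finite time blow-up}\label{sec:bu}

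Hypothesis \eqref{NI} cannot be checked from the data, because the inhibitory
neurons are driven by the very rate that is expected to diverge. We replace it
by an estimate of $y$ in terms of $x$ which holds for every solution. It
involves the constants
\[
\kappa=\frac{b_E^I}{L+b_I^I},\qquad y_-=\frac{c_I-V_F}{L+b_I^I},\qquad
y_+=\max(1+y_-,0)+\frac{\sqrt{a_M}}L,\qquad \beta=b_E^E-\kappa\,b_I^E .
\]

\begin{theorem}\label{th:all}
Assume that $d=0$ and
\begin{equation}\label{cond}
\beta>B(b_I^E\,y_+),
\end{equation}
or that $d>0$ and $b_E^E-(2\kappa+1)b_I^E>B\big(2b_I^E(y_++d/L^2)\big)$. Then no
weak solution of \eqref{model} is global, whatever the initial data. Moreover,
$T^*\le C\log(2+M)$, where $C$ depends only on the parameters of the model.
\end{theorem}

Since $y_+$ is nonincreasing in $b_E^E$, the hypothesis holds for all large
$b_E^E$ when the other parameters are fixed.

\begin{proof}
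\emph{Step 1. Estimate of the inhibitory activity.} We claim that, for all
parameter values, any real $c_I$ and every $T<T^*$,
\begin{equation}\label{inh}
y(T)\le\kappa x(T)+y_++\frac1L\sqrt{2d\,(x(T)+y(T))}+\frac{2M}{L}e^{-T}.
\end{equation}
By the definition of $m_I$,
\[
(L+b_I^I)(m_I-V_F)=L(c_I-V_F+b_E^Ix)+b_I^I(m_I-V_F-Ly).
\]
The last bracket is at most $Me^{-t}$, by \eqref{mean} and $w_I\le V_F$. Thus
$m_I-V_R\le L(\kappa x+1+y_-)+Me^{-t}$. As $e^tx(t)$ is nondecreasing, we get
for $0\le t\le T$
\begin{equation}\label{D}
e^{t-T}(m_I(t)-V_R)\le D:=L\big(\kappa x(T)+\max(1+y_-,0)\big)+Me^{-T}.
\end{equation}
For $\delta>0$, let $\zeta(z)$ equal $0$ for $z\le-\delta$,
$(z+\delta)^2/(2\delta)$ on $[-\delta,0]$, and $z+\delta/2$ for $z\ge0$. We test
the inhibitory equation with
\[
\phi(v,t)=\zeta\big(D+e^{t-T}(v-m_I(t))\big)\ge0 .
\]
This function satisfies $\partial_t\phi+(V_0^I-v)\partial_v\phi=0$ and
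$\partial_v^2\phi\le e^{2(t-T)}/\delta$. By \eqref{D} it is affine on
$[V_R,V_F]$, so that $\phi(V_F,t)-\phi(V_R,t)=Le^{t-T}$. Integration over
$[0,T]$ yields
\[
Ly(T)\le\int\phi(\cdot,0)\rho_I^0+\frac1\delta\int_0^Ta_Ie^{2(t-T)}dt
\le D+Me^{-T}+\frac\delta2+\frac{a_M+2d\,(x(T)+y(T))}{2\delta}.
\]
The choice $\delta^2=a_M+2d(x(T)+y(T))$ proves \eqref{inh}.

\emph{Step 2. A lower bound for the excitatory input.} If $d=0$, put
$(\hat\kappa,\hat y)=(\kappa,y_+)$. If $d>0$, put
$(\hat\kappa,\hat y)=(2\kappa+1,\,2y_++2d/L^2)$ and use
$\sqrt{2d(x+y)}/L\le(x+y)/2+d/L^2$. In both cases \eqref{inh} gives
$y\le\hat\kappa x+\hat y+4Me^{-t}/L$. Set $\hat\beta=b_E^E-\hat\kappa b_I^E$ and
$c=b_I^E\hat y$, so that the hypothesis reads $\hat\beta>B(c)$. The function
$m=m_E+4b_I^EMe^{-t}/L$ satisfies
\[
m'+m=V_0^E,\qquad m\ge\hat\beta x-c .
\]

\emph{Step 3. A monotone functional.} Define
\begin{equation}\label{H}
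H(t)=\int\Phi(v-m(t))\,\rho_E+\int_0^{x(t)}I_1(\hat\beta s-c)\,ds .
\end{equation}
Since $I_1$ is decreasing and $N_E=x+x'\ge0$, inequality \eqref{key} gives
\begin{equation}\label{Hprime}
H'\ge1-(x+x')I_1(\hat\beta x-c)+x'I_1(\hat\beta x-c)
=1-xI_1(\hat\beta x-c)\ge1-\frac{B(c)}{\hat\beta}.
\end{equation}
The last constant is positive. On the other hand, by \eqref{asym} and
$\hat\beta\ge L$,
\begin{equation}\label{Hup}
H\le\Phi(V_F+c-\hat\beta x)+\int_0^xI_1(\hat\beta s-c)\,ds
\le\Big(\frac L{\hat\beta}-1\Big)\log(1+x)+C\le C .
\end{equation}
Finally, $H(0)\ge\Phi(w_E(0)-m(0))\ge-C\log(2+M)$ by Jensen's inequality. These
three bounds give the estimate of $T^*$.
\end{proof}

\begin{remark}
The first moment of $\rho_I^0$ serves only to exploit self-inhibition. Without
it, one can use $m_I\le c_I+b_E^Ix$ in \eqref{D} and bound $\phi(\cdot,0)$ by
$\phi(V_F,0)$. The nonexistence statement then holds with $b_I^I$ replaced by
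$0$ in $\kappa$ and $y_\pm$. Of $\rho_E^0$ it requires only a logarithmic
moment, which the test functions of \cite{CS} presuppose. Also, as $\Phi'>0$, it
suffices that the excitatory drift be at least $V_0^E-v$, as in
\cite[Theorem 3.1]{CS}.
\end{remark}

We turn to concentrated data, for which $b_E^E>0$ may be arbitrarily small and
the other connectivities arbitrarily large. Case (a) below covers the
activity-dependent noise derived in \cite[Section 2]{CS} whenever $b_I^E>0$.
Case (b) covers constant diffusion and every continuous $\rho_I^0$ that
satisfies the boundary condition at $V_F$. No moments are needed.

\begin{theorem}\label{th:conc}
Let $b_E^E>0$ and $\theta>1$, and assume one of the following:
\begin{itemize}
\item[(a)] $a_E\ge a_m+d_0N_I$ for some $d_0>0$;
\item[(b)] $d=0$ and $\int_{V_F-\ell}^{V_F}\rho_I^0\,dv=o(\ell)$ as $\ell\to0$.
\end{itemize}
Then there is $\mu_0>0$, independent of $\rho_E^0$, such that no weak solution
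is global if
\begin{equation}\label{conc}
\int e^{\mu v}\rho_E^0\ \ge\ \theta\,\frac{e^{\mu V_F}}{b_E^E\,\mu}
\qquad\text{for some }\mu\ge\mu_0 .
\end{equation}
In particular, this applies to every $\rho_E^0$ supported close enough to $V_F$.
\end{theorem}

\begin{proof}
Suppose that the solution is global, and let $X=\int_0^tN_E\,ds$ and
$Y=\int_0^tN_I\,ds$. The moment $P=\int e^{\mu(v-V_F)}\rho_E\le1$ satisfies
$P'\ge\Gamma'P-N_E$, where
$\Gamma=\mu(b_E^EX-b_I^EY-V_Ft)+\mu^2\int_0^ta_E\,ds$. Hence
\begin{equation}\label{P}
P(0)\le e^{-\Gamma(T)}+\int_0^TN_Ee^{-\Gamma}dt\qquad\text{for all }T>0.
\end{equation}
In case (a), $\Gamma\ge\mu b_E^EX+t$ for large $\mu$. Letting $T\to\infty$ gives
$P(0)\le1/(\mu b_E^E)$, contrary to \eqref{conc}.

In case (b), let $P_s=\int e^{s(v-V_F)}\rho_I$ for $s>0$. Since $ze^{-z}\le1$,
\[
P_s'\le\big(sb_E^IN_E+s|c_I-V_F|+s^2a_M\big)P_s+1-(1-e^{-sL})N_I ,
\]
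and since $P_s\ge0$,
\[
(1-e^{-sL})\,Y(t)\le(P_s(0)+t)\exp\big(sb_E^IX(t)+s|c_I-V_F|t+s^2a_Mt\big).
\]
The hypothesis on $\rho_I^0$ implies $sP_s(0)\to0$ as $s\to\infty$. For each $t$
we choose $s=1/\ell(t)$, where $\ell(t)=X(t)+\sqrt t$. The exponential is then
bounded while $\ell(t)\le1$, and $t\le\ell(t)^2$. So for each
$\delta\in(0,b_E^E/2)$ there is $\ell_0>0$, independent of $\rho_E^0$, such that
$b_I^EY(t)\le\delta\ell(t)$ whenever $\ell(t)\le\ell_0$. Define $T$ by
$\ell(T)=\ell_0$. If $\mu a_m\ge2|V_F|$, then on $[0,T]$
\[
\Gamma\ge\mu(b_E^E-\delta)X-\delta\mu\sqrt t+\tfrac12a_m\mu^2t
\ge\mu(b_E^E-\delta)X+\delta\mu\sqrt t-2\delta^2/a_m .
\]
Now \eqref{P} gives
$\mu P(0)\le e^{2\delta^2/a_m}\big(\mu e^{-\delta\mu\ell_0}+(b_E^E-\delta)^{-1}\big)$.
This is smaller than $\theta/b_E^E$ if we take first $\delta$ small and then
$\mu$ large, again contrary to \eqref{conc}.
\end{proof}

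In biological terms, the inhibitory population can answer each excitatory spike
with at most about $\kappa$ spikes at high activity, so that $\beta$ is the
effective self-excitation of the network. With constant diffusion, a burst that
starts very near the threshold is too fast to be answered at all.

\section{Steady states and long time behaviour}\label{sec:ss}

\subsection{Steady states and the blow-up threshold}

From now on the diffusion coefficients are constant. By \eqref{key}, the rates of
a steady state satisfy
\begin{equation}\label{stat}
N_EI_1(V_0^E)=1,\qquad N_II_2(V_0^I)=1 .
\end{equation}
Conversely, each solution of \eqref{stat} gives a steady state with Gaussian
tails \cite[Section 4.1]{CS}. For $N_E=N\ge0$ fixed, the left side of the second
equation increases from $0$ to $\infty$ with $N_I$. It thus has a unique root
$N_I(N)$, continuous in $N$. Steady states correspond to the solutions of
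\[
\cF(N):=N\,I_1\big(c_E+b_E^EN-b_I^EN_I(N)\big)=1 .
\]
A steady state is a global solution. The next theorem gives a converse.

\begin{theorem}\label{th:sharp}
Assume that $a_E$ and $a_I$ are constant.
\begin{enumerate}
\item If $\beta<B(b_I^Ey_-)$, then \eqref{model} has a steady state.
\item Let $\beta\ne L$. In each of the following cases, \eqref{model} has a
global weak solution if and only if it has a steady state.
\begin{itemize}
\item[(a)] $b_I^E=0$, which includes the model with one excitatory population.
Both exist if and only if $b_E^E\le B(0)$.
\item[(b)] $a_E=a_I$, $b_E^E=b_E^I$ and $b_I^E=b_I^I$. Both exist if and only if
$b_E^E-b_I^E\le B(0)$.
\item[(c)] $B(b_I^Ey_+)=L$, see \eqref{BL}. Both exist if and only if $\beta<L$.
\end{itemize}
\item If $b_I^E=0$ and $V_F+V_R\ne0$, a global solution exists if and only if a
steady state does, also for $\beta=L$.
\end{enumerate}
\end{theorem}

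\begin{proof}
\emph{Step 1. Existence of steady states.} We have $f_2(m)\ge(m-V_F)/L$ for all
$m$. Hence $N_I(N)\ge\kappa N+y_-$ and $\cF(N)\ge NI_1(\beta N-b_I^Ey_-)$. The
supremum of the right side is $B(b_I^Ey_-)/\beta$ if $\beta>0$, and is infinite
otherwise. As $\cF(0)=0$, part 1 follows by continuity.

\emph{Step 2. Cases (a) and (c).} These follow from part 1 and Theorem
\ref{th:all}, except when $b_I^E=0$ and $b_E^E=B(0)>L$. In that case the
supremum defining $B(0)$ is attained, because $mI_1(m)\to L$, and this gives a
steady state.

\emph{Step 3. Case (b).} Here $c_I=0$ and $m_E=m_I=:m$. Put $b=b_E^E-b_I^E$. Then
$\beta-L=L(b-L)/(L+b_I^E)$, so $b\neq L$. System \eqref{stat} reduces to
$m_0I_1(m_0)=b$ for the common input $m_0\in\R$. This is solvable exactly when
$b\le B(0)$.

Let $b>B(0)$, and suppose that there is a global solution; the two initial data
need not be equal. By the equality case of \eqref{key}, the functional
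\[
H=b_E^E\int\Phi(v-m)\rho_E-b_I^E\int\Phi(v-m)\rho_I+\int_0^mI_1(s)\,ds
\]
satisfies $H'=b-(m+m')I_1(m)+m'I_1(m)\ge b-B(0)>0$. By \eqref{inh},
$y\le\kappa x+C$. Hence $m\ge\beta x-C\ge-C$ and, by \eqref{mean},
$w_I=(L+b_I^I)(\kappa x-y)+O(1)\ge-C$. Jensen's inequality now gives
\[
H\le b_E^E\,\Phi(V_F-m)-b_I^E\,\Phi(-C-m)+\int_0^mI_1(s)\,ds .
\]
The right side is continuous in $m$ and equals $(L-b)\log m+O(1)$ as
$m\to\infty$. So $H$ is bounded above, a contradiction.

\emph{Step 4. The critical value.} Let $b_I^E=0$, $b_E^E=L$ and $\bar V\ne0$.
Suppose that there is a global solution but no steady state. Then $mI_1(m)<L$
for all $m\ge0$, so $\bar V<0$ by \eqref{asym}. Take
$\phi'=(v-\bar V)\psi(v)$, where $0\le\psi\le1$ is smooth, compactly supported
and equal to $1$ on $[V_R,V_F]$. Then $\phi$ is bounded, $\phi(V_F)=\phi(V_R)$
and $\phi'\ge v-\bar V$ on $(-\infty,V_F]$. By \eqref{mean}, $w_E\to0$. Thus,
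for large $t$,
\[
\frac d{dt}\int\phi\rho_E\ge LN_E(w_E-\bar V)-C\ge\tfrac12L|\bar V|N_E-C .
\]
It follows that $\int_0^Tx\,dt\le\int_0^TN_E\,dt\le C_1T$ for $T\ge1$, so
$x\le2C_1$ on at least half of $[0,T]$. Consider \eqref{H} with $\hat\beta=L$
and $c=0$. By \eqref{Hprime}, $H'\ge1-xI_1(Lx)$, which is positive, and bounded
away from zero when $x\le2C_1$. Hence $H\to\infty$, contradicting \eqref{Hup}.
\end{proof}

\begin{remark}
Case (b) is the choice of equal parameters for both populations made in model A
of \cite{brunel}. Case (c) describes a strong external drive. It holds, for
instance, if $b_I^E<L+b_I^I$ and $V_F$ is sufficiently negative, with $L$ and
the other parameters fixed. The inequality $\beta>L$ can be written as
\[
L^2<L(b_E^E-b_I^I)+b_E^Eb_I^I-b_I^Eb_E^I ,
\]
which is the condition governing the parity of the number of steady states in
\cite[Theorem 4.1]{CS}. For an arbitrary network, only the range
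$B(b_I^Ey_-)\le\beta\le B(b_I^Ey_+)$ is left undecided. Since $B$ is convex,
its length is $O(b_I^E)$ as $b_I^E\to0$ with $y_\pm$ bounded, however large the
product $b_I^Eb_E^I$ may be.
\end{remark}

\subsection{Long time behaviour without steady states}

One might expect part 2 of Theorem \ref{th:sharp} to hold for all networks. It
does not.

\begin{theorem}\label{th:per}
There are constants $a_E,a_I>0$, potentials $0<V_R<V_F$ and parameters
$b_E^E,b_I^E,b_E^I,\nu_{E,ext}>0$, $b_I^I=0$, for which \eqref{model} has no
steady state but has a nonconstant time-periodic solution, with continuous and
positive firing rates.
\end{theorem}

We look for parameters at which a fold of steady states coincides with a Hopf
point; see \cite[Section 7.4]{GH} for the finite-dimensional picture. Periodic
solutions are found through the response to a periodic input, an approach used
in \cite{CTV} for a different neuron model. The linear response \eqref{R} and
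its limiting forms are known in the physics literature \cite{BrHa,LS,FB}. We
derive them because we need uniform error bounds.

\begin{proof}
We take $V_R=1$, $V_F=2$, $a_E=1$, $a_I=1/\eps$ and $b_I^I=0$, with $\eps$
small. For the moment $c_E$ and $c_I$ are free constants.

\emph{Step 1. The base states.} Let $k(s)=e^{-s^2/2}\int_1^2e^{sv}dv$ and
\[
G(m)=mI_1(m)=1+\int_0^\infty k'(s)e^{-sm}ds .
\]
We have $(\log k)'(0)=3/2$ and $(\log k)''\le-3/4$, since a probability law on
$[1,2]$ has variance at most $1/4$. So $k'$ changes sign once, from $+$ to $-$,
at some $s_0>0$. At every critical point of $G$, therefore,
$G''=\int_0^\infty s(s-s_0)k'e^{-sm}ds<0$. Also $G(0)=0$, and $G\to1$ from above
by \eqref{asym}. Thus $G$ has a unique maximum point $m_*>0$, and it is
nondegenerate. Put $b_*=G(m_*)>1$ and $N_*=f_1(m_*)$. Then $m_*=b_*N_*$ and
$f_1'(m_*)=1/b_*$.

The mean inputs will be $m_*$ for $E$ and $1/\eps$ for $I$. In what follows
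$(a,m)$ stands for $(1,m_*)$ or $(1/\eps,1/\eps)$, and $f=1/I(\cdot\,;a)$.
Rescaling $s$ by $\eps$ in \eqref{I} gives
\begin{equation}\label{f2}
I_2(\tau/\eps)=\eps\big(\tau^{-1}+O(\eps)\big),\qquad f_2(\tau/\eps)=\tau/\eps+O(1),
\end{equation}
in $C^2$ with respect to $\tau$ on compact subsets of $(0,\infty)$. In
particular, at the point $1/\eps$, where $f_2$ and $I_2$ are evaluated when no
argument is shown,
\begin{equation}\label{f2b}
f_2=\eps^{-1}+O(1),\qquad f_2'=1+O(\eps),\qquad I_2''=O(\eps^3).
\end{equation}

\emph{Step 2. Solutions of the adjoint equation.} Let $\xi=\Omega/\eps$ with
$\Omega\ge1/2$, and $\gamma=e^{-(v-m)^2/(2a)}$. The function
$\chi=\gamma^{-1/2}\exp\int_2^vW$ solves $a\chi''+(m-v)\chi'=i\xi\chi$ if
\[
W'+W^2=Q:=\frac{(m-v)^2}{4a^2}+\frac{i\xi-1/2}{a}.
\]
For $E$ we have $Q=(m_*-v)^2/4-1/2+i\xi$, and for $I$ we have
$Q=(1-\eps v)^2/4-\eps/2+i\Omega$. In both cases, on $(-\infty,2]$,
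$\re\sqrt Q\ge|Q|^{1/2}/2$ and $|Q'|\le\delta|Q|^{3/2}$, where $\delta=C/\xi$
for $E$ and $\delta=C\eps$ for $I$. Writing $W=\sqrt Q\,(1+z)$, we obtain
\[
z'=-\sqrt Q\,(2z+z^2)-\frac{Q'}{2Q}(1+z).
\]
On the circle $|z|=\delta$,
$\re(\bar zz')\le|Q|^{1/2}\delta^2(3\delta-1)/2<0$. So the solutions with
$z(-n)=0$ stay in the disc $|z|\le\delta$, and a subsequence converges to such a
solution on $(-\infty,2]$. For it, $\re W\ge|Q|^{1/2}/4$, so $\gamma^{1/2}$
times $\chi$ or any of its derivatives has Gaussian decay at $-\infty$. Define
\begin{equation}\label{R}
q(\xi)=\frac{\chi(1)}{\chi(2)},\qquad
R(\xi)=\frac{f(m)}{1+i\xi}\,\frac{\chi'(2)-\chi'(1)}{\chi(2)-\chi(1)} .
\end{equation}
Let $p=p(\Omega)=\sqrt{1/4+i\Omega}-1/2$, so that $p(1+p)=i\Omega$. Both $|p|$
and $\re p/|p|$ are bounded below by a positive constant for $\Omega\ge1/2$. On
$[1,2]$, the quotient $\chi'/\chi=W-(m-v)/(2a)$ equals $\sqrt{i\xi}+O(1)$ for
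$E$ and $p\,(1+O(\eps))$ for $I$. Hence, uniformly in $\Omega\ge1/2$, we have
$|q|\le q_0<1$ and
\begin{equation}\label{Rasym}
R_E(\Omega/\eps)=N_*\sqrt{\frac{\eps}{i\Omega}}\,\big(1+O(\sqrt\eps)\big),\qquad
R_I(\Omega/\eps)=\frac1{1+p(\Omega)}+O(\eps).
\end{equation}
Negative frequencies are obtained by conjugation.

\emph{Step 3. Response to a periodic input.} Let $\omega\ge1/(2\eps)$ and
$\T=\R/(2\pi/\omega)\mathbb Z$. We claim the following. For each small real
$h\in H^1(\T)$ of mean zero, the linear equation with diffusion $a$ and input
$V_0=m+h(t)$ has a periodic probability solution whose rate
$\cN[h]\in H^1(\T)$ is analytic in $h$. The map $\cN$ commutes with time
translations, $\cN[0]=f(m)$, and $D\cN[0]$ multiplies $e^{i\xi t}$ by $R(\xi)$.

Let $\cH=L^2((-\infty,2),dv/\gamma)$ and
$\cV=\{u:u/\gamma\in H^1(\gamma\,dv),\ u(2)=0\}$. The Dirichlet
Ornstein-Uhlenbeck operator $Au=((m-v)u)'-au''$ is self-adjoint and coercive on
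$\cH$, with form domain $\cV$. Moreover, $\partial_v:\cV\to\cH$ is bounded and
the Dirac mass $\delta_1$ belongs to $\cV'$. For $g\in\cV$ and
$\xi\in\omega\mathbb Z$ put
\[
u_1=-(i\xi+A)^{-1}g',\qquad u_2=(i\xi+A)^{-1}\delta_1,\qquad j(u)=-au'(2).
\]
By self-adjointness, $\|Au_1\|_\cH\le\|g'\|_\cH$, which also bounds $u_1$ in
$H^2(1,2)$. Thus $\|u_1\|_\cV+|j(u_1)|\le C\|g\|_\cV$, and $\|u_2\|_\cV\le C$ by
coercivity, with $C$ independent of $\xi$. For $u=u_1+nu_2$, $n\in\mathbb C$,
integration by parts gives
\begin{equation}\label{green}
\int u\,\big[i\xi\phi-a\phi''-(m-v)\phi'\big]=\int g\phi'+n\phi(1)-j(u)\phi(2).
\end{equation}
This is valid for $\phi=\chi$, for $\phi=\chi'$, and when $\phi,\phi',\phi''$
grow polynomially.

If $\xi\ne0$, taking $\phi=\chi$ shows $j(u_2)=q$. We choose $n=j(u_1)/(1-q)$.
Then $j(u)=n$, and $\phi=1$ gives $\int u=0$. If $\xi=0$, then $\phi=1$ shows
$j(u)=n$ for every $n$. In this case $u_2=\rho_\infty/f(m)$, where $\rho_\infty$
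is the stationary density, and we choose $n$ so that $\int u=0$. Acting on each
Fourier mode, the maps $g\mapsto u$ and $g\mapsto n$ define bounded operators
$S:H^1(\T;\cV)\to H^1(\T;\cV)$ and $S_0:H^1(\T;\cV)\to H^1(\T)$. Multiplication
by $h$ has norm $O(\|h\|_{H^1})$ on $H^1(\T;\cV)$. For small $h$, a Neumann
series therefore solves
\[
\rho=\rho_\infty+S(h\rho),\qquad\cN[h]=f(m)+S_0(h\rho).
\]
By \eqref{green}, this pair satisfies \eqref{weak}, even for test functions of
polynomial growth. It has mass one, and $\cN[h]>0$. Testing
$\partial_t\rho+A\rho+h\partial_v\rho=\cN[h]\delta_1$ in $\cH$ with the negative
part $\rho^-$ gives
$\int_\T\|\rho^-\|_\cV^2\le C\|h\|_\infty\int_\T\|\rho^-\|_\cV^2$. Hence
$\rho\ge0$ for small $h$.

To find $D\cN[0]$, take $g=\rho_\infty$ and $\phi=\chi$ in \eqref{green}, which
gives $n(\chi(2)-\chi(1))=\int\rho_\infty\chi'$. The function $\chi'$ solves the
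adjoint equation with $1+i\xi$ in place of $i\xi$. Testing the stationary
equation with it gives $(1+i\xi)\int\rho_\infty\chi'=f(m)(\chi'(2)-\chi'(1))$.
So $n=R(\xi)$, and the claim is proved. The formula $R=j(u_1)/(1-j(u_2))$ also
shows that $R$ is continuous in $\xi$.

We shall need the mean rate $\langle\cN[h]\rangle$ to second order. Let
$h=\eta\re(Ue^{i\omega t})+O(\eta^2)$ have mean zero, and let $\tilde h$ be the
periodic solution of $\tilde h'+\tilde h=h$, which also has mean zero. Averaging
\eqref{key} over a period gives $\langle\cN[h]\,I(m+\tilde h;a)\rangle=1$.
Expanding this identity, we find $\langle\cN[h]\rangle=f(m)+r\eta^2+O(\eta^3)$,
where
\begin{equation}\label{r}
2(1+\omega^2)\,r=|U|^2\Big[\frac{f'(m)}{f(m)}\big(\re R(\omega)-\omega\im R(\omega)\big)
-\frac12f(m)^2I''(m;a)\Big].
\end{equation}

\emph{Step 4. Choice of the connectivity parameters.} Let
$\Lambda(\Omega)=(1+p)^2/\sqrt{i\Omega}$ and $\vartheta=\arg(1+p)\in(0,\pi/4)$.
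The real and imaginary parts of $(1+p)^2-(1+p)=i\Omega$ give
$\Omega=\sin2\vartheta/(2\cos^22\vartheta)$. So $\arg\Lambda=2\vartheta-\pi/4$
is strictly increasing in $\Omega$, and vanishes at $\Omega_0=1/\sqrt2$. By
\eqref{Rasym}, uniformly for $\Omega\in[1/2,1]$,
\[
K:=\frac{1/R_E(\Omega/\eps)-b_*}{f_2'-R_I(\Omega/\eps)}
=\frac{\Lambda(\Omega)+o(1)}{N_*\sqrt\eps}.
\]
By the intermediate value theorem there is $\Omega_\eps\to\Omega_0$ at which $K$
is real and positive. We fix this $K$, and set
\[
\omega=\frac{\Omega_\eps}\eps,\qquad b_E^I=\frac{1-\eps}{\eps N_*},\qquad
b_0=b_*+Kf_2',\qquad e_0=\frac K{b_E^I}=O(\sqrt\eps).
\]
The numbers $b_0$ and $e_0$ are the unperturbed values of $b_E^E$ and $b_I^E$.
Let $\Delta_n=1-R_E(n\omega)\big(b_0-KR_I(n\omega)\big)$. By construction
$\Delta_1=0$. By \eqref{Rasym},
$\Delta_n=1-\Lambda(\Omega_0)/\Lambda(n\Omega_\eps)+o(1)$ uniformly in $n\ge2$.
Since $0<\arg\Lambda(1)\le\arg\Lambda(n\Omega_\eps)<\pi/4$, the $\Delta_n$ with
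$n\ge2$ are bounded away from zero, and they are bounded. Note also that
$\im R_I(\omega)\ne0$.

\emph{Step 5. The periodic solutions.} Let $\Pi h=h-\langle h\rangle$. Let
$\sigma=\cos\omega t+u$, where $u\in H^1(\T)$ is real and contains only modes
$|n|\ge2$. For small $\eta$ put
\[
h_I=\eta\,b_E^I\sigma,\qquad h_E=\eta\,b_E^E\sigma-b_I^E\,\Pi\cN_I[h_I],
\]
and consider the following equation for $(u,b_E^E,b_I^E)$:
\begin{equation}\label{bif}
\sigma-\eta^{-1}\Pi\cN_E[h_E]=0 .
\end{equation}
The left side extends analytically to $\eta=0$. There it multiplies the $n$-th
mode of $\sigma$ by $1-R_E(n\omega)(b_E^E-b_I^Eb_E^IR_I(n\omega))$, so it
vanishes at $(0,b_0,e_0)$. The derivative at this point is invertible. Indeed,
it acts on $u$ by the multipliers $\Delta_n$, and it maps the variations of
$(b_E^E,b_I^E)$ bijectively onto the first mode, because $R_E(\omega)\ne0$ and
$\im R_I(\omega)\ne0$. The implicit function theorem gives a locally unique
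branch of solutions, analytic in $\eta$. Equation \eqref{bif} is invariant under
$(\eta,\sigma(t))\mapsto(-\eta,-\sigma(t+\pi/\omega))$, so $b_E^E$ and $b_I^E$
are even in $\eta$.

Let $N_\alpha=\cN_\alpha[h_\alpha]$. By \eqref{bif},
$N_E=\langle N_E\rangle+\eta\sigma$. For $\eta\ne0$ we thus have a nonconstant
periodic solution of \eqref{model}, with the constants
\[
c_E=m_*-b_E^E\langle N_E\rangle+b_I^E\langle N_I\rangle,\qquad
c_I=\eps^{-1}-b_E^I\langle N_E\rangle,
\]
which are also even in $\eta$. At $\eta=0$ we have $c_I=1$ and, by \eqref{f2b},
$c_E=e_0(f_2-b_E^IN_*f_2')=O(\sqrt\eps)$. Also $b_E^I>b_0$ for small $\eps$. So,
for small $\eta$, translating $v$ by $c_E$ puts the system in the form of
Section \ref{sec:model}, with $\nu_{E,ext}=(c_I-c_E)/(b_E^I-b_E^E)>0$ and
positive potentials $1-c_E$ and $2-c_E$.

\emph{Step 6. There is no steady state.} We must show that, for small
$\eta\ne0$ and all $N\ge0$,
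\[
\cF_\eta(N)=NI_1(\mu_\eta(N))<1,\qquad\text{where }\
\mu_\eta(N)=c_E+b_E^EN-b_I^Ef_2(c_I+b_E^IN).
\]
Apply \eqref{inh} to an uncoupled stationary population with input $s\ge0$ and
let $T\to\infty$. This gives $f_2(s)\le s+\eps^{-1/2}$. Since
$b_0-K=b_*+O(\sqrt\eps)$, it follows that $\mu_\eta(N)\ge\frac12(1+b_*)N-C$ for
$|\eta|\le\eta_0(\eps)$, with $C$ independent of $\eps$. As $b_*>1$,
\eqref{asym} shows that $\cF_\eta<1$ outside a compact interval
$J\subset(0,\infty)$, independent of $\eps$ and containing $N_*$ in its
interior.

By \eqref{f2}, $\mu_0(N)=b_*N+O(\sqrt\eps)$ in $C^2(J)$. Hence
$\cF_0\to G(b_*\,\cdot)/b_*$ in $C^2(J)$ as $\eps\to0$. Moreover,
$\mu_0(N_*)=m_*$ and $\mu_0'(N_*)=b_0-Kf_2'=b_*$, so $\cF_0(N_*)=1$ and
$\cF_0'(N_*)=0$. By Step 1, for small $\eps$ we have $\cF_0<1$ on
$J\setminus\{N_*\}$. For fixed $\eps$, evenness gives
$\cF_\eta=\cF_0+\eta^2\Theta+O(\eta^4)$ uniformly on $J$, with $\Theta$
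continuous. It is therefore enough to prove $\Theta(N_*)<0$.

Let $r_E$ and $r_I$ be the coefficients \eqref{r} of the two populations. From
the definition of $c_E$ and $c_I$,
$\cF_\eta(\langle N_E\rangle)=\langle N_E\rangle\,
I_1\big(m_*+b_I^E(\langle N_I\rangle-f_2)\big)$. Using $\cF_0'(N_*)=0$ and
$f_1'(m_*)=1/b_*$, we obtain
\[
N_*\Theta(N_*)=r_E-e_0\,r_I/b_* .
\]
The input amplitudes are $U=b_E^I$ for $I$, and
$U=Z:=b_0-KR_I(\omega)=1/R_E(\omega)$ for $E$. We have
$|Z|^2R_E(\omega)=\bar Z$ and $\im Z=-K\im R_I(\omega)$. By \eqref{f2b},
$b_E^If_2'/f_2=(1+O(\eps))/N_*$ and $b_E^If_2^2I_2''=O(1)$. So \eqref{r} gives
\begin{align*}
2(1+\omega^2)\,r_E&=\frac{\re Z+\omega\im Z}{b_*N_*}-\frac12N_*^2I_1''(m_*)|Z|^2,\\
2(1+\omega^2)\,\frac{e_0r_I}{b_*}&=(1+O(\eps))\,\frac{\omega\im Z}{b_*N_*}+O(K).
\end{align*}
The leading terms, those in $\omega\im Z$, cancel in the difference. Since $K$
and $|Z|$ are $O(\eps^{-1/2})$, and $N_*^2|Z|^2=\omega(1+o(1))$ by
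\eqref{Rasym}, what remains is
\[
2(1+\omega^2)N_*\Theta(N_*)=-\frac{\Omega_0\,I_1''(m_*)+o(1)}{2\eps}+O(\eps^{-1/2}).
\]
This is negative for small $\eps$. Fixing such an $\eps$, and then a small
$\eta\ne0$, completes the proof.
\end{proof}

To summarize, strong self-excitation forces blow-up from every initial state,
and weak self-excitation forces it from concentrated states, with no assumption
on the inhibitory firing rate. For the networks of Theorem \ref{th:sharp},
blow-up becomes unavoidable exactly when the steady states are lost. If the two
populations differ enough, a regular oscillation can outlive the steady states.
We have not determined the exact threshold for every network: by Theorem
\ref{th:per}, it is not in general the point at which \eqref{stat} ceases to be
solvable. The remaining cases with $\beta=L$, and the stability of the periodic
solution, are also left open.

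\end{document}
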